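\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof that high-girth cubic graphs\\ map to the Clebsch graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\leftline{{\bf Keywords:} max-cut, graph homomorphism, Clebsch graph}
\leftline{{\bf MSC:} 05C15}

\begin{abstract}
DeVos and \v S\'amal proved, with the help of a computer, that graphs of
maximum degree 3 and girth at least 17 are homomorphic to the Clebsch graph,
and that a homomorphism can be found in linear time. We give a short
elementary proof of both statements. It uses no computer and needs only
girth 16. The idea is to fix a locally maximum cut in advance and to send its
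two sides to the even and the odd vertices of the 4-dimensional cube.
\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs in this paper are finite and simple, and a graph is \emph{subcubic} if
no vertex has degree greater than~3. For $U\subseteq V(G)$, the \emph{cut}
$\delta(U)$ consists of the edges with exactly one end in~$U$, and
$E(G)\setminus\delta(U)$ is a \emph{cut complement}. By results of Hopkins and
Staton~\cite{HS} and of Bondy and Locke~\cite{BL}, a triangle-free subcubic
graph has a cut complement containing at most one fifth of its edges.
\v S\'amal~\cite{Sam} conjectured that such a graph even has five pairwise
disjoint cut complements.

This is a question about \emph{homomorphisms}, that is, mappings of vertices
which take edges to edges. Let $Q_4$ be the cube on $\mathbb Z_2^4$, in which
adjacent vectors differ in one coordinate, and let $J=(1,1,1,1)$. The
\emph{Clebsch graph} $PQ_4$ arises from $Q_4$ by joining each vector $\alpha$
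to its \emph{antipode} $\alpha+J$. (It is also the quotient of the
5-dimensional cube by the antipodal map: represent each antipodal pair by its
member with last coordinate~0.) A graph has five disjoint cut complements
exactly when it has a homomorphism to $PQ_4$; we recall the reason in
Section~\ref{sec:equiv}. We shall prove the following.

\begin{theorem}\label{main}
Every subcubic graph of girth at least $16$ has a homomorphism to $PQ_4$, and
hence a partition of its edges into five cut complements. Both can be found in
linear time.
\end{theorem}

With 17 in place of 16, this is the theorem of DeVos and
\v S\'amal~\cite{DS}. Since $PQ_4$ contains a 5-cycle, it answers a weaker form
of Ne\v set\v ril's question~\cite{Nes} whether all cubic graphs of large girth
map to the 5-cycle. The proof in~\cite{DS}, the only earlier one we know of,
takes four cut complements and reduces their overlap by local changes. To show
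that a useful change always exists, a computer works recursively through the
worst labelings of a tree with 1021 edges.

We instead choose one of the five cut complements at the outset and never
alter it. The computer search is then replaced by one property of $Q_4$, that
two distinct vertices have zero or two common neighbors, and by a short count.

Several ingredients are borrowed. Making changes inside a tree of bounded
depth, and keeping a list of places to work on so as to get linear time, both
follow~\cite{DS}. Switching a few vertices is a standard way to study a maximum
cut. Hausmann~\cite{Hau} recently used it to bound weighted cuts in subcubic
graphs, and the case $j=1$ of our Lemma~\ref{paths} corresponds to
\cite[Lemma~4.1]{Hau}. Counting the colors excluded by a branch of a tree is a
familiar method for homomorphisms of sparse graphs; see~\cite{NSWX} for related
results on signed graphs. Finally, our division of $PQ_4$ into two sets of
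eight colors reflects its known description as the extended double cover of a
signed $K_{4,4}$; see~\cite{CNS}. No result of these papers is assumed below.

\section{The Proof}\label{sec:pf}

Fix a subcubic graph $G=(V,E)$ of girth at least~16. Given a partition $(A,B)$
of~$V$, we \emph{switch} a path by moving each of its vertices to the other
part; a single vertex counts as a path. The partition is \emph{stable} if
$|\delta(A)|$ cannot be increased by switching a path with at most seven
vertices. For example, a maximum cut gives a stable partition. Fix a stable
partition, put
\[
  F=\delta(A), \qquad S=E\setminus F,
\]
and call a vertex \emph{marked} if it is incident with an edge of~$S$.

\begin{lemma}\label{paths}
The set $S$ is a matching. For $j=1,2,3$, a path with $2j+1$ vertices and all
edges in $F$ has at most $j+1$ marked vertices.
\end{lemma}

\begin{proof}
Let $P$ be such a path, where we also allow $j=0$. The cut $\delta(V(P))$ has
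at most $3(2j+1)-4j=2j+3$ edges. Switching $P$ moves precisely these edges from
$S$ to $F$ or from $F$ to $S$, so by stability at most $j+1$ of them lie
in~$S$. For $j=0$ this says that $S$ is a matching. In general $P$ is induced,
by the girth assumption, so each marked vertex of $P$ contributes its own edge
to $S\cap\delta(V(P))$.
\end{proof}

\paragraph{Proof outline:}
The \emph{palette} of a vertex in $A$ consists of the eight vectors of
$\mathbb Z_2^4$ with an even number of ones, and the palette of a vertex in $B$
consists of the other eight. A \emph{coloring} of a subgraph of $G$ is a
homomorphism to $PQ_4$ which takes each vertex into its palette. Thus edges of
$S$ must go to antipodal pairs, and edges of $F$ to edges of~$Q_4$.

For $H\subseteq F$ let $G_H=(V,S\cup H)$. The graph $G_\emptyset$ has a
coloring because $S$ is a matching, and we want a coloring of $G_F=G$. We shall
add the edges of $F$ one at a time, in an order which lets us accommodate each
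new edge by recoloring vertices near it. The following facts about the cube
will suffice.

\begin{observation}\label{cube}
Let $L\subseteq\mathbb Z_2^4$ be a nonempty set of vectors of equal parity.
\begin{enumerate}
\item[(1)] If $|L|\le2$ and the members of $L$ have a common neighbor in $Q_4$,
then they have at least two.
\item[(2)] The number of vectors of the opposite parity with no neighbor in $L$
is at most~$4$. It is at most $2$ if $|L|\ge2$, and at most $1$ if $|L|\ge3$.
\end{enumerate}
\end{observation}

\begin{proof}
The graph $Q_4$ is 4-regular, and two distinct vertices have zero or two common
neighbors. This gives~(1), and shows that three distinct vertices have at most
one common neighbor. Vectors of opposite parity differ in one or three
coordinates. Hence a vector $\beta$ is counted in~(2) exactly when $\beta+J$ is
adjacent in $Q_4$ to every member of~$L$, and (2) follows.
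\end{proof}

Fix $H\subseteq F$; neighbors and distances will refer to~$G_H$. For each
ordered pair $(x,y)$ of adjacent vertices we define a \emph{cost} $c_k(x,y)$.
It will bound the number of colors that $x$ excludes at $y$ when we may recolor
$k$ levels of the branch starting at~$x$. Put $c_0(x,y)=8$ if $xy\in S$, and
$c_0(x,y)=4$ if $xy\in H$. For $k\ge1$ let
\[
  \sigma_k(x,y)=\sum_{w} c_{k-1}(w,x),
\]
where $w$ runs over the neighbors of $x$ other than~$y$. If $xy\in S$, put
$c_k(x,y)=\sigma_k(x,y)$. If $xy\in H$, put
\[
  c_k(x,y)=
  \begin{cases}
    1 & \text{if $\sigma_k(x,y)\le5$,}\\
    2 & \text{if $\sigma_k(x,y)=6$, or if $\sigma_k(x,y)>6$ and $x$ is unmarked,}\\
    4 & \text{otherwise.}
  \end{cases}
\]
As $S$ is a matching, $c_1\le c_0$. The rules are monotone in $\sigma_k$, so
$c_{k+1}\le c_k$ for all~$k$; we use this without further mention. The
\emph{load} of a vertex $y$ is the sum of $c_7(x,y)$ over its neighbors~$x$.
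We call $y$ \emph{reducible} if it is incident with an edge of $H$ and has load
at most~7.

\begin{lemma}\label{extend}
Let $y$ be reducible and let $f$ be a coloring of $G_H-y$. Then $G_H$ has a
coloring which agrees with $f$ at all vertices at distance more than $7$
from~$y$.
\end{lemma}

\begin{proof}
Since the girth is at least 16, the vertices at distance at most 7 from $y$
induce a tree $T$ in~$G_H$. Root it at~$y$. The \emph{children} of a vertex of
$T$ are all its neighbors other than its parent, including any at distance 8
from~$y$. For $w$ at distance 8 put $L(w)=\{f(w)\}$. Working towards the root,
define $L(x)$ for $x\in V(T)$ as the set of colors in the palette of $x$ which
have a $PQ_4$-neighbor in $L(w)$ for every child $w$ of~$x$. By induction,
$f(x)\in L(x)$ whenever $x\ne y$.

We claim that if $x$ is a child of $p$ and has distance $8-k$ from $y$, then at
most $c_k(x,p)$ colors in the palette of $p$ have no neighbor in~$L(x)$. For
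$k=0$ this is trivial if $xp\in S$, and is Observation~\ref{cube}(2) otherwise.
For $1\le k\le7$, induction gives
\[
  |L(x)|\ge 8-\sigma_k(x,p).
\]
If $xp\in S$, exactly $8-|L(x)|$ colors are excluded at $p$, and the claim
holds. If $xp\in H$, it follows from Observation~\ref{cube}(2), once we check
that $|L(x)|\ge2$ for unmarked~$x$. This is clear if $x$ has no children.
Otherwise the colors that $f$ gives to its one or two children have the common
neighbor $f(x)$ in~$Q_4$. By Observation~\ref{cube}(1) they have a second one,
and both lie in~$L(x)$.

The claim with $k=7$ shows that $L(y)\ne\emptyset$. Give $y$ a color from
$L(y)$ and, moving away from the root, give each further vertex $x$ of $T$ a
color from $L(x)$ adjacent to that of its parent. Keep $f$ outside~$T$. Edges
leaving $T$ are mapped correctly, since $L(w)=\{f(w)\}$ at distance~8.
\end{proof}

\begin{lemma}\label{exists}
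If $H\subseteq F$ is nonempty, then $G_H$ has a reducible vertex.
\end{lemma}

We postpone the proof of Lemma~\ref{exists} and first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
Start with $H=F$. While $H\neq\emptyset$, choose a reducible vertex $y$ by
Lemma~\ref{exists} and delete from $H$ an edge $e$ incident with~$y$. Now color
$G_\emptyset$ and restore the edges in reverse order. A coloring of
$G_{H\setminus\{e\}}$ restricts to a coloring of $G_H-y$, so
Lemma~\ref{extend} turns it into a coloring of~$G_H$. We end with a
homomorphism from $G$ to~$PQ_4$, from which Proposition~\ref{equiv} produces
the five cut complements.

To find a stable partition in linear time, begin with any partition and a list
of all vertices. Repeatedly remove a vertex from the list and examine the
boundedly many paths of $G$ that contain it and have at most seven vertices. If
switching one of them enlarges the cut, switch it, and put its vertices and
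their neighbors in $G$ on the list. At all times, every improving path with at
most seven vertices contains a listed vertex. There are at most $|E|$ switches,
so after $O(|V|)$ steps the list is empty and the partition is stable.

Whether a vertex is reducible depends only on the ball of radius 8 around it,
which has bounded size. We can therefore keep a doubly linked list of the
reducible vertices and update it in constant time after each deletion. Each
application of Lemma~\ref{extend} also takes constant time.
\end{proof}

\subsection*{Finding a reducible vertex}

Fix a nonempty $H\subseteq F$. The \emph{mate} $x'$ of a marked vertex $x$ is
the vertex with $xx'\in S$. A \emph{link} is an edge of $H$ with both ends
marked, and these ends are called \emph{linked}. By Lemma~\ref{paths} with
$j=1$, the links form a matching.

Consider the graph formed by $S$ and the links. A component of it which
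contains a link is a \emph{chain}. A chain is a cycle or a path in which edges
of $S$ alternate with links. If it is a path, then its first and last edges
belong to $S$, and we call its two ends \emph{tips}. All other vertices of
chains are linked.

Apart from its two neighbors along the chain, a linked vertex has at most one
neighbor. This \emph{outer neighbor} is unmarked. A vertex is \emph{blocked} if
it is linked and has an outer neighbor which is adjacent to a tip (of any
chain). In particular, tips are never blocked.

\begin{observation}\label{count}
No unmarked vertex has two linked neighbors, and the number of blocked vertices
is at most the number of tips.
\end{observation}

\begin{proof}
Let $a_1b_1$ and $a_2b_2$ be links with $a_1\ne a_2$. If $a_1$ and $a_2$ have
the same outer neighbor $s$, consider the walk $b_1a_1sa_2b_2$. If they have
distinct outer neighbors $s_1,s_2$ adjacent to the same tip $t$, consider the
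walk $b_1a_1s_1ts_2a_2b_2$. These walks lie in $H$ and never immediately
retrace an edge, so by the girth assumption they are paths. The first has four
marked vertices out of five and the second has five out of seven, both contrary
to Lemma~\ref{paths}. This proves the first statement, and shows that no tip is
responsible for two blocked vertices.
\end{proof}

For a linked vertex $a$ with outer neighbor $s$, put $r(a)=c_4(s,a)$. If $a$
has no outer neighbor, put $r(a)=0$.

\begin{observation}\label{costs}
The costs satisfy the following bounds.
\begin{enumerate}
\item[(1)] If $xy\in H$ and $x$ is unmarked, then $c_1(x,y)\le2$. Hence
$r(a)\le2$ for every linked vertex $a$, and $c_2(t,t')\le4$ for every tip~$t$.
\item[(2)] Let $xy\in H$ with $x$ marked. If $c_k(w,z)\le2$ for every other
edge $wz\in H$ with $z\in\{x,x'\}$, then $c_{k+2}(x,y)\le2$. In particular,
$c_3(x,y)\le2$ if none of these other edges is a link.
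\item[(3)] If $a$ is linked and not blocked, then $r(a)\le1$.
\item[(4)] If $xy$ is a link and neither $x$ nor $x'$ is blocked, then
$c_6(x,y)\le2$.
\end{enumerate}
\end{observation}

\begin{proof}
Part (1) is immediate from the definitions. In (2) there are at most three
edges $wz$, one at $x$ and two at $x'$, so $\sigma_{k+2}(x,y)\le2+(2+2)$.

For (3), we may assume that $a$ has an outer neighbor~$s$. Let $w\ne a$ be a
neighbor of~$s$. It is not linked, by Observation~\ref{count}, and it is not a
tip, since $a$ is not blocked. So $w$ lies in no chain, and $c_3(w,s)\le2$ by
(1) or~(2). Therefore $\sigma_4(s,a)\le4$ and $r(a)=1$.

For (4), we have $c_5(x',x)\le4$ if $x'$ is a tip, and
$c_5(x',x)\le r(x')+4\le5$ otherwise. Thus $\sigma_6(x,y)\le5+r(x)\le6$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{exists}]
Suppose that no vertex is reducible. We compare the numbers of blocked vertices
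and tips in each chain; (1)--(4) refer to Observation~\ref{costs}.

\medskip\noindent
{\bf Case 1. The chain is a cycle.}
If none of its vertices were blocked, then by (3) and (4) each would have load
at most $2+1+(2+1)=6$, the terms coming from its link, its outer neighbor and
its mate. So the chain has a blocked vertex, and it has no tips.

\medskip\noindent
{\bf Case 2. The chain is a path $v_0v_1v_2v_3$.}
By (1) and (2), the load of $v_1$ is at most $4+r(v_1)+2$. So $v_1$ is blocked,
by~(3), and likewise $v_2$ is blocked. The chain has two blocked vertices and
two tips.

\medskip\noindent
{\bf Case 3. The chain is a path $v_0v_1\dots v_m$ with $m\ge5$.}
Here $m$ is odd and the links are $v_1v_2,v_3v_4,\dots$. We show that at least
three vertices of the chain are blocked. Suppose that at most two are.

One of $v_1,v_2,v_3$ is blocked, for otherwise $v_1$ has load at most $4+1+2$,
by (1), (3) and~(4). Hence at most one of $v_4,\dots,v_m$ is blocked. Next,
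\[
  \sigma_5(v_1,v_2)\le4+r(v_1)
  \qquad\text{and}\qquad
  \sigma_7(v_3,v_4)\le c_5(v_1,v_2)+r(v_2)+r(v_3).
\]
For $i=1,2,3$, the $i$th term of the last sum is therefore at most 2, and at
most 1 if $v_i$ is not blocked. These three vertices are not all blocked, so
the sum is at most 5 and $c_7(v_3,v_4)=1$.

The rest of the load of $v_4$ is at most $R=r(v_4)+c_7(v_5,v_4)$. If $v_5$ is a
tip, then $R\le2+4$. Otherwise $m\ge7$ and
\[
  R\le r(v_4)+r(v_5)+c_6(v_6,v_5).
\]
If neither $v_4$ nor $v_5$ is blocked, this is at most $1+1+4$. If one of them
is blocked, then $v_6$ and $v_7$ are not, and by (4) it is at most $2+2+2$.
Thus $R\le6$ and $v_4$ is reducible, a contradiction.

\medskip
Every chain thus has at least as many blocked vertices as tips, and in Cases 1
and 3 it has more. By Observation~\ref{count}, all chains are as in Case~2.
By (2), every link then has cost $c_3\le2$ in both directions.

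Choose an unmarked vertex $y$ incident with an edge of~$H$. (If there is a
chain, take the outer neighbor of a blocked vertex. If there is none, every
edge of $H$ has an unmarked end.) Let $x$ be a neighbor of~$y$. If $x$ is
unmarked, then $c_1(x,y)\le2$. If $x$ is marked, then for every edge $wz\in H$
with $z\in\{x,x'\}$ either $wz$ is a link or $w$ is unmarked. So
$c_3(w,z)\le2$, and (2) gives $c_5(x,y)\le2$. Hence $y$ has load at most 6 and
is reducible. This contradiction proves the lemma.
\end{proof}

\begin{remark}
Our homomorphism sends exactly the edges of $S$ to antipodal pairs, so $S$ is
the fifth cut complement in the proof of Proposition~\ref{equiv} below. In
particular, in a subcubic graph of girth at least 16, the complement of
\emph{any} maximum cut belongs to a partition of the edges into five cut
complements.
\end{remark}

\begin{remark}
The full girth assumption is used only in Lemma~\ref{extend}, where the
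branches must be recolored independently. The argument does not settle
\v S\'amal's conjecture for all triangle-free subcubic graphs.
\end{remark}

\section{Some Equivalences}\label{sec:equiv}

It remains to translate between homomorphisms and cut complements. The
following is a case of a well-known fact about projective cubes;
compare~\cite[Proposition~1.1]{DS}.

\begin{proposition}\label{equiv}
For any graph $G$, these conditions are equivalent.
\begin{enumerate}
\item[(1)] There is a homomorphism from $G$ to $PQ_4$.
\item[(2)] The set $E(G)$ can be partitioned into five cut complements.
\item[(3)] The graph $G$ has four pairwise disjoint cut complements.
\end{enumerate}
The partition in {\rm(2)} can be computed from the homomorphism in linear time.
\end{proposition}

\begin{proof}
Let $e_1,\dots,e_4$ be the unit vectors and put $e_5=J$. Given a homomorphism
$f$, let $S_i=\{uv\in E(G): f(u)+f(v)=e_i\}$. These five sets partition $E(G)$
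and can be listed in linear time. For each $i$ there is a linear form
$\lambda_i$ on $\mathbb Z_2^4$ which is 0 at $e_i$ and 1 at the other four
vectors $e_j$: for $i\le4$ add the three coordinates other than the $i$th, and
for $i=5$ add all four. Then $S_i$ is the complement of the cut
$\delta(\{v:\lambda_i(f(v))=1\})$. So (1) implies (2), which clearly
implies~(3).

Finally, suppose that the sets $E(G)\setminus\delta(U_i)$, $1\le i\le4$, are
pairwise disjoint. Let $f(v)$ be the sum of $e_i+J$ over those $i$ with
$v\in U_i$. An edge $uv$ lies in all four cuts $\delta(U_i)$, or in all but
one, say $\delta(U_j)$. Accordingly $f(u)+f(v)$ equals $J$ or $e_j$, so $f$ is
a homomorphism.
\end{proof}

\end{document}
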